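\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}\newcommand{\A}{\mathcal A}\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\Card}{Card}

\begin{document}
\parskip=2mm
\parindent=0mm

\title[Rate of normality for self-similar measures]{On the rate of normality and the functional CLT \\ for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

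\begin{abstract}
For a self-similar measure on the line with a contraction ratio multiplicatively independent of $b$, almost every point is normal in base $b$. We give a rate of convergence, which answers a question of Algom. When the ratios are algebraic, with arbitrary translations, weights and overlaps, the discrepancy is $O(N^{-1/2+\eps})$. For such ratios we also prove an almost sure invariance principle, hence a functional CLT, unless an auxiliary random walk is one-dimensional and centered.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $\varphi_i(x)=r_ix+t_i$, $i\in\A$, be finitely many maps of $\R$ with $0<|r_i|<1$ and without a common fixed point. Given positive weights $p_i$ with sum 1, the self-similar measure $\nu$ is the probability measure such that $\nu=\sum_i p_i\,\varphi_i\nu$. No separation condition is imposed. Let $b\geq2$ be an integer. Throughout the paper we suppose that one of the ratios, say $r_1$, is multiplicatively independent of $b$:
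\begin{equation}\label{H}
\beta:=-\log|r_1|/\log b\notin\Q .
\end{equation}
For a function $f$ on $\T=\R/\Z$, put $S_Nf(x)=\sum_{n=0}^{N-1}f(b^nx)$. Let $D_N(x)$ be the discrepancy of $(b^nx)_{n<N}$, that is, the supremum of $|N^{-1}S_N1_J(x)-|J||$ over the arcs $J$.\footnote{We write $e(t)=e^{2\pi it}$, $\hat\nu(\xi)=\int e(\xi x)\,d\nu(x)$ and $r_*=\min_i|r_i|$. The distance from $t$ to $\Z$ is $\|t\|$. The positive constants $c,C$ may depend on the maps, the weights, $b$ and $f$, and on the exponents $\eps,A,p$ when these occur.}

For Lebesgue measure, the central limit theorem (CLT) for $S_Nf$ and the law of the iterated logarithm (LIL) for $D_N$ are classical (\cite{Kac}, \cite{Ph}). Under $\nu$ the sequence $(b^nx)$ is in general not stationary, and one may ask which of these properties survive.

It is known that $D_N(x)\to0$ for $\nu$-a.e.\ $x$. After the works of Cassels \cite{Ca}, Schmidt \cite{Sc}, Host \cite{Host}, and Hochman and Shmerkin \cite{HS}, this was proved under (\ref{H}) alone by Algom, Baker and Shmerkin \cite{ABS} (see also \cite{BKPW}). Algom \cite[Problem 4.1]{Al} asks whether a rate can be specified.

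Rates are available when $\hat\nu$ decays fast enough (cf.\ \cite{PVZZ}), but $\hat\nu$ need not tend to 0, as the Pisot Bernoulli convolutions show \cite{Er39}. In the setting of two integer bases, which contains the middle-third Cantor measure with $b=2$, Chow and Yu \cite[Th.\ 1.8]{CY} have recently reached the exponent $1/2$, and they give numerical evidence that it is optimal. Our concern is the general case, where the ratios may be unequal and need not be inverses of integers.

For algebraic ratios we prove that $D_N(x)=O(N^{-1/2+\eps})$ for $\nu$-a.e.\ $x$ (Theorem \ref{thmDisc}). The fluctuations depend on a random walk (r.w.), formed by the products of the ratios taken modulo the powers of $b$. Unless this r.w.\ is one-dimensional and centered, $S_Nf$ satisfies an almost sure invariance principle with the same variance as for Lebesgue measure (Theorem \ref{thmASIP}). The functional CLT (FCLT), the LIL and the optimality of the exponent $1/2$ follow. This applies to every Bernoulli convolution with an algebraic parameter satisfying (\ref{H}). In the excluded case, the mean of $S_Nf$ can be as large as $\sqrt N$.

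For arbitrary real ratios we obtain an explicit rate in terms of the continued fraction of $\beta$. It is a power of $N$ if $\beta$ is not a Liouville number (Theorem \ref{thmGen}). We do not determine the best exponent for transcendental ratios, nor the limit law in the excluded case.

The main step is to count the frequencies at which $\hat\nu$ is not small. As in the method of Erd\H os \cite{Er40} and Kahane \cite{Kah}, such a frequency stays close to the integers along most of a path of the walk. We show that all these paths must cross a very small set of points (Proposition \ref{propCross}). The count is then controlled by the local times of the r.w.

Section \ref{secRW} introduces the r.w.\ and relates it to $\hat\nu$. The counting is done in Section \ref{secAlg} and applied to the discrepancy and the FCLT in Section \ref{secLim}. Arbitrary ratios are treated in Section \ref{secGen}.

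\section{\bf Self-similar measures and the associated r.w.}\label{secRW}

\subsection{\bf Notations, conditioning}

\

Let $\Omega=\A^{\N}$ carry the product measure $\PP$ with weights $(p_i)$. For a word $w=w_1\dots w_\ell$, we write $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_\ell}$, and $r_w,p_w$ for the corresponding products. Put $\rho_0=1$ and $\rho_j=r_{\omega_1}\cdots r_{\omega_j}$. The r.v.\ $X=\sum_{j\geq0}\rho_jt_{\omega_{j+1}}$ has law $\nu$.

Let $\tau_m$ be the first $j$ such that $|\rho_j|\leq b^{-m}$, and let $\F_m$ be the $\sigma$-algebra generated by the word $\omega_1\dots\omega_{\tau_m}$. On each atom of $\F_m$, $X$ varies by at most $Cb^{-m}$. Put $u_m=b^m\rho_{\tau_m}$, so that $r_*\leq|u_m|\leq1$. Given $\F_m$, the r.v.\ $b^mX$ is a translate of $u_mX'$, where $X'$ has law $\nu$. Hence
\begin{equation}\label{cond}
|\E(e(\xi b^mX)\mid\F_m)|=|\hat\nu(u_m\xi)|,\quad \xi\in\R.
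\end{equation}
By \cite[Prop.\ 2.2]{FL}, there is $s\in\,]0,1]$ such that
\begin{equation}\label{frost}
\nu(J)\leq C|J|^s\ \text{ for every interval } J.
\end{equation}
Conditioning first on $\F_n$, we deduce that
\begin{equation}\label{small}
\PP(\|b^nX-y\|\leq\eta\mid\F_m)\leq C\eta^s,\quad n\geq m,\ y\in\R,\ \eta>0.
\end{equation}

\subsection{\bf The Fourier transform along a path}

\

For every $\ell\geq1$, self-similarity gives
\begin{equation}\label{selfsim}
\hat\nu(\xi)=\sum_{w\in\A^\ell}p_w\,e(\xi\varphi_w(0))\,\hat\nu(r_w\xi).
\end{equation}
In particular $(|\hat\nu(\xi\rho_j)|)_{j\geq0}$ is a bounded submartingale. We give it its limit value 1 at $j=\infty$.

Choose $i,i'\in\A$ such that $\varphi_i$ and $\varphi_{i'}$ have different fixed points. These maps do not commute, so $\theta:=\varphi_{ii'}(0)-\varphi_{i'i}(0)\neq0$. Let $\Sigma$ be a finite set of products $r_w$ and let $\delta\in\,]0,\frac12[$. Both will be chosen in Section \ref{secAlg}. We put
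$$\|t\|_\Sigma=\max_{\gamma\in\Sigma}\|t\gamma\|,\qquad B(\omega,t)=\#\{j\geq0:\ \|t\rho_j\|_\Sigma\geq\delta\}.$$
The function $\|\cdot\|_\Sigma$ is even and subadditive.

\begin{lem}\label{lemFour}
For all $\xi\in\R$ and $K\geq1$,
$$|\hat\nu(\xi)|\leq\PP(B(\omega,\theta\xi)\leq K)+Ce^{-cK}.$$
\end{lem}
\begin{proof}
1) To each $\gamma=r_w\in\Sigma$ we attach two words $wii'w'$ and $wi'iw'$, where $w'$ is chosen so that all these words have the same length $\ell$. The two words have the same ratio and the same weight, and their translations differ by $\theta\gamma$. Suppose that $\|\theta\xi\gamma\|\geq\delta$. Grouping the two terms in (\ref{selfsim}), we get
\begin{equation}\label{gain}
|\hat\nu(\xi)|\leq\E\bigl(\chi\,|\hat\nu(\xi\rho_\ell)|\bigr),
\end{equation}
where $\chi=\cos\pi\delta$ if $\omega$ begins with one of the two words, and $\chi=1$ otherwise. We have $\E\chi\leq1-c$.

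2) Let $j_1$ be the first $j\geq0$ with $\|\theta\xi\rho_j\|_\Sigma\geq\delta$, and let $j_{k+1}$ be the first such $j\geq j_k+\ell$. We apply (\ref{gain}) at each finite time $j_k$, which produces a factor $\chi_k$, and the optional stopping theorem in between. With $\chi_k=1$ when $j_k=\infty$, this gives $|\hat\nu(\xi)|\leq\E(\chi_1\cdots\chi_m)$ for every $m$.

Take $m=\lceil K/\ell\rceil$. If $B(\omega,\theta\xi)>K$, then $j_m<\infty$. By successive conditioning, $\E(1_{j_m<\infty}\,\chi_1\cdots\chi_m)\leq(1-c)^m$.
\end{proof}

\subsection{\bf The r.w.\ and its local times}

\

Let $\Gamma$ be the subgroup of $\R^*$ generated by $-1$, $b$ and the $r_i$. Let $\Gamma_b$ be the subgroup of those $\gamma\in\Gamma$ for which $|\gamma|$ is a rational power of $b$. The quotient $\Gamma/\Gamma_b$ is torsion free, hence isomorphic to some $\Z^d$, and $d\geq1$ by (\ref{H}). The rank of $\Gamma$ is $d+1$.

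The class $Z_j$ of $\rho_j$ in $\Gamma/\Gamma_b$ is a r.w.\ on $\Z^d$, possibly deterministic, whose steps generate $\Z^d$.

\begin{definition}
We say that we are in the {\it critical case} if $d=1$ and $\E Z_1=0$. We put $g(L)=\sqrt L$ in the critical case, and $g(L)=1$ otherwise.
\end{definition}

\begin{rem}
In the critical case the $|r_i|$ generate a group of rank 2 containing a power of $b$, and the weights satisfy a nontrivial linear equation. In particular a system with equal ratios is never critical.
\end{rem}

For an interval $I$ of integers, let $G(\omega,I)=\max_y\#\{j\in I:Z_j=y\}$. The following bound is classical (cf.\ \cite{ET} for $d=2$).

\begin{lem}\label{lemLoc}
For $N$ large, there is a set $\Omega_N$ with $\PP(\Omega_N)\geq1-N^{-2}$ on which $G(\omega,I)\leq C(\log N)^2g(\Card I)$ for all intervals $I\subset[0,N^2]$.
\end{lem}
\begin{proof}
Let $V_\ell=\#\{0\leq j<\ell:Z_j=0\}$. If $\E Z_1\neq0$, then $\E V_\ell$ is bounded. If $\E Z_1=0$, the covariance matrix is nonsingular and $\PP(Z_j=0)\leq Cj^{-d/2}$ (see \cite{Sp}). In all cases $\E V_\ell\leq Cg(\ell)\log(\ell+1)$.

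With $m=\lfloor2\E V_\ell\rfloor$ we have $\PP(V_\ell>m)\leq\frac12$, and the strong Markov property gives $\PP(V_\ell>km)\leq2^{-k}$. We take $k=\lceil7\log_2N\rceil$ and apply this to the visits to $Z_j$ during $[j,j+\ell[$, for all $j,\ell\leq N^2+1$.
\end{proof}

\section{\bf Algebraic ratios, number of resonances}\label{secAlg}

In this section and the next one, {\it the ratios $r_i$ are algebraic}. The translations $t_i$ are arbitrary real numbers.

Let $F\subset\R$ be the number field generated by the $r_i$, and let $\hgt$ be the absolute logarithmic Weil height. We denote by $\dist$ the word metric on $\Gamma$ for the generators $-1,b,r_i$. We use the following facts (see \cite[\S1.5]{BG}), valid for $y,y'\in F^*$ and $\gamma,\gamma'\in\Gamma$:
\begin{gather}
\hgt(y/y')\leq\hgt(y)+\hgt(y'),\qquad \bigl|\log|y|\bigr|\leq[F:\Q]\hgt(y),\label{ht1}\\
\dist(\gamma,\gamma')\leq C(1+\hgt(\gamma/\gamma')).\label{ht2}
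\end{gather}
The last one holds because the logarithmic embedding of a group of $S$-units has a finite kernel and a discrete image.

\subsection{\bf Rounding in the number field}

\

We replace the nearest integer by an element of $F$, a device going back to Pisot (see \cite{VY} for related arguments on self-similar measures). The products $r_w$ span $F$ over $\Q$. We choose among them a basis $(e_k)$ with $e_1=1$, and we let $\Sigma$ be the set of all the $e_k$ and $r_ie_k$. Writing $[t]$ for a nearest integer to $t$, we define $\alpha(t)\in F$, for $t\in\R$, by
$$\Tr_{F/\Q}(\alpha(t)e_k)=[te_k]\ \text{ for all }k.$$
There is $c_0\in\,]0,1[$ such that $\alpha(t)=0$ if $|t|\leq c_0$. On the other hand, $\alpha(t)\neq0$ if $|t|\geq1$.

\begin{lem}\label{lemRound}
a) There is $\delta\in\,]0,\frac16[$ such that $\|t\|_\Sigma<3\delta$ implies $\alpha(r_it)=r_i\alpha(t)$ for all $i$.

b) For $t\in\R$ and $\gamma\in\Gamma$, the number $\alpha(\gamma t)-\gamma\alpha(t)$ is either 0 or of height at most $C\dist(1,\gamma)$.
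\end{lem}
\begin{proof}
a) Write $Mr_ie_k=\sum_la_le_l$ with integers $a_l$ and $M\geq1$. For $\delta$ small, the integer $M[tr_ie_k]-\sum_la_l[te_l]$ has modulus less than 1, so it is 0. This means that $\Tr(\alpha(r_it)e_k)=\Tr(r_i\alpha(t)e_k)$, for every $k$.

b) Let $\iota$ run through the complex embeddings of $F$. The matrix $(\iota e_k)$ is invertible, and
$$\sum_\iota\bigl(\iota\alpha(t)-t1_{\iota={\rm id}}\bigr)\,\iota e_k=[te_k]-te_k.$$
Hence $\iota\alpha(t)=t1_{\iota={\rm id}}+O(1)$. Let $\Delta=\dist(1,\gamma)\geq1$ and $y=\alpha(\gamma t)-\gamma\alpha(t)$. The terms $\gamma t$ cancel, so all the conjugates of $y$ are $O(e^{C\Delta})$. The values of $\alpha$ lie in a fixed lattice of $F$, so $M_0^\Delta y$ is an algebraic integer for a fixed integer $M_0\geq1$. The bound on the height follows.
\end{proof}

From now on $\delta$ is given by a). We fix a real number $t$ and consider on $\Gamma$ the function
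$$z(\gamma)=\alpha(t\gamma)/\gamma.$$
No constant below depends on $t$. By b),
\begin{equation}\label{key}
z(\gamma)\neq z(\gamma')\ \Longrightarrow\ \hgt\bigl(\gamma\,(z(\gamma)-z(\gamma'))\bigr)\leq C\dist(\gamma,\gamma').
\end{equation}

\subsection{\bf Paths with few jumps}

\

A {\it path} of length $\ell$ is a sequence $(\gamma_0,\dots,\gamma_\ell)$ in $\Gamma$ such that each $\gamma_{j+1}/\gamma_j$ is one of the $r_i$. It {\it joins} the value $z(\gamma_0)$ to the value $z(\gamma_\ell)$. The step $j$ is a {\it jump} if $z(\gamma_{j+1})\neq z(\gamma_j)$. By Lemma \ref{lemRound} a), this forces $\|t\gamma_j\|_\Sigma\geq3\delta$. A path without jumps is called {\it flat}.

The next lemma separates approximants by the product formula. For integer multipliers, a separation of this kind is used in \cite[\S2--3]{Kad}.

\begin{lem}\label{lemFlat}
Let $1\leq\ell\leq\Lambda$. On the flat paths of length at least $\ell$ contained in a given ball of radius $\Lambda$, the function $z$ takes at most $C(\Lambda/\ell)^{2d+2}$ values.
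\end{lem}
\begin{proof}
For a small constant $c$, cover the ball by $C(\Lambda/\ell)^{d+1}$ cells of diameter at most $c\ell$. It suffices to show that the value of such a flat path is determined by the cells of its two ends.

Suppose that two of these paths have their ends in the same cells and have values $y\neq y'$. Let $\gamma,\gamma'$ be the ends of the first one. By (\ref{key}), both $\gamma(y-y')$ and $\gamma'(y-y')$ have height at most $C_1c\ell$, where $C_1$ does not depend on $c$. So $\hgt(\gamma'/\gamma)\leq2C_1c\ell$. But $|\gamma'/\gamma|\leq(\max_i|r_i|)^\ell$, which contradicts (\ref{ht1}) if $c$ is small.
\end{proof}

\begin{prop}\label{propCross}
Let $y\neq y'$ be in $F$, $K\geq2$ and $N\geq3$. There is a set $P\subset\Gamma$ with
$$\Card P\leq(CK^{2d+2}\log N)^{1+\log_2K}$$
which meets every path of length at most $N$ joining $y$ to $y'$ with at most $K$ jumps.
\end{prop}
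\begin{proof}
For $0\leq k\leq K$, let $m(k)$ be the supremum over $y\neq y'$ of the least cardinality of a set meeting all the paths of length at most $N$ which join $y$ to $y'$ with at most $k$ jumps. We have $m(0)=0$. It suffices to prove that
\begin{equation}\label{rec}
m(k)\leq CK^{2d+2}\log N\,\bigl(1+m(\lfloor k/2\rfloor)\bigr).
\end{equation}

1) {\it Localization.} Fix $y\neq y'$. A path joining $y$ to $y'$ contains a subpath joining $y$ to $y'$ whose interior points have values different from $y$ and $y'$. It is enough to meet these reduced paths. We sort them into $O(\log N)$ classes, according to the power $\Lambda$ of 2 such that their length belongs to $[\Lambda,2\Lambda[$.

Let $\gamma_0,\gamma_0'$ be the starting points of two paths of the same class. By (\ref{key}), $\gamma_0(y-y')$ and $\gamma_0'(y-y')$ have height $O(\Lambda)$. By (\ref{ht1}) and (\ref{ht2}), $\dist(\gamma_0,\gamma_0')=O(\Lambda)$. So the whole class lies in one ball of radius $C\Lambda$. If $\Lambda\leq4K$, we put in $P$ the $O(K^{d+1})$ points of this ball.

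2) {\it Halving the number of jumps.} Suppose that $\Lambda>4K$. A path of the class contains a flat subpath of length at least $\Lambda/4K$. Its value $y''$ is different from $y$ and $y'$, since the path is reduced. By Lemma \ref{lemFlat}, there are $O(K^{2d+2})$ possibilities for $y''$ in the whole class.

Cut the path at a point of this flat subpath. One part joins $y$ to $y''$, the other joins $y''$ to $y'$, and one of them has at most $\lfloor k/2\rfloor$ jumps. For a given $y''$, all these paths are therefore met by a set of at most $2m(\lfloor k/2\rfloor)$ points. This proves (\ref{rec}).
\end{proof}

\subsection{\bf Number of resonances}

\

Let $N$ be large and $K=\lceil(\log N)^2\rceil$. We write $U\lesssim V$ if $U\leq C_\eps N^\eps V$ for every $\eps>0$. With $2K$ and $N^2$ in place of $K$ and $N$, the bound of Proposition \ref{propCross} is $\exp(O((\log\log N)^2))\lesssim1$.

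We fix $\omega\in\Omega_N$. For an integer $L\geq1$, a real number $t$ is called {\it $L$-resonant} if $|t|\geq b^L$ and
$$\#\{j\geq0:\ |t\rho_j|\leq b^L,\ \|t\rho_j\|_\Sigma\geq3\delta\}\leq2K.$$

\begin{lem}\label{lemRes}
Uniformly for $\omega\in\Omega_N$, $0<|t|\leq b^{3N}$ and $1\leq L\leq N$,
$$\#\{0\leq n<2L:\ tb^n\text{ is $L$-resonant}\}\lesssim g(L).$$
\end{lem}
\begin{proof}
Since $K\lesssim1$, we may assume that $L/K$ exceeds a large constant. We use the function $z$ attached to $t$. The set
$$I=\{j\geq0:\ c_0r_*b^{-2L}\leq|t\rho_j|\leq b^L\}$$
is an interval of length $O(L)$ contained in $[0,N^2]$. The points $b^n\rho_j$, with $0\leq n<2L$ and $j\in I$, lie in a ball of radius $O(L)$.

Suppose that $tb^n$ is $L$-resonant. Consider the path $\gamma_j=b^n\rho_j$, from the first $j$ with $|t\gamma_j|\leq b^L$ to the first $j$ with $|t\gamma_j|\leq c_0$. Its indices are in $I$, it has at most $2K$ jumps, and $z=0$ at its last point. At its first point $|t\gamma_j|\geq r_*b^L$, so $z\neq0$ during its first $cL$ steps. Hence it contains a flat subpath of length at least $c'L/K$ with a value $y\neq0$.

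By Lemma \ref{lemFlat}, $y$ belongs to a set of $O(K^{2d+2})$ values which does not depend on $n$. We apply Proposition \ref{propCross} to each pair $(y,0)$. This gives a set $P$, with $\Card P\lesssim1$, such that for every resonant $n$ there is $j\in I$ with $b^n\rho_j\in P$.

For a given $\gamma\in P$, the equation $b^n\rho_j=\gamma$ prescribes $Z_j$, and $j$ determines $n$. So there are at most $G(\omega,I)\Card P$ resonant values of $n$. We conclude by Lemma \ref{lemLoc}.
\end{proof}

\begin{prop}\label{propSum}
Let $A\geq1$ and $\eps>0$. For $N\geq1$, $r_*\leq|u|\leq1$ and integers $h,h'$ with $0<|h|,|h'|\leq N^A$, we have
\begin{align}
\sum_{0\leq n<N}|\hat\nu(uhb^n)|&\leq CN^\eps g(N),\label{sum1}\\
\sum_{\substack{0\leq n'\leq n<N\\ hb^n+h'b^{n'}\neq0}}|\hat\nu(u(hb^n+h'b^{n'}))|&\leq CN^{\frac12+\eps}g(N).\label{sum2}
\end{align}
\end{prop}
\begin{proof}
We may assume that $N$ is large. Call $t$ {\it bad} if $B(\omega,t)\leq K$. By Lemma \ref{lemFour}, each sum is bounded by $O(1)$ plus the expected number of its terms whose frequency, multiplied by $\theta$, is bad. The complement of $\Omega_N$ contributes $O(1)$, so it suffices to count these terms for $\omega\in\Omega_N$. Below, $L$ and $L'$ run through the $O(\log N)$ numbers $4K\cdot2^i\leq N/2$, $i\geq0$.

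1) {\it One exponent.} Let $b^{-K}\leq|t|\leq b^{2N}$. If $2L\leq n<4L$ and $tb^n$ is bad, then $tb^n$ is $L$-resonant. Lemma \ref{lemRes}, applied to $tb^{2L}$, gives
\begin{equation}\label{one}
\#\{0\leq n<N:\ tb^n\text{ is bad}\}\lesssim8K+\sum_Lg(L)\lesssim g(N).
\end{equation}
This proves (\ref{sum1}).

2) {\it Removing a lower term.} Let $|t_1|,|t_2|\in[b^{-K},b^K]$, $n_2\geq0$ and $n_1-n_2\geq2L$. We claim that, if $t_1b^{n_1}+t_2b^{n_2}$ is bad or is the difference of two bad numbers, then $t_1b^{n_1}$ is $L$-resonant.

Indeed, $|t_1b^{n_1}|\geq b^L$. If $|t_1b^{n_1}\rho_j|\leq b^L$, then $|t_2b^{n_2}\rho_j|\leq b^{2K-L}\leq b^{-2K}$, so that $\|t_2b^{n_2}\rho_j\|_\Sigma<\delta$. Moreover $\|(t_1b^{n_1}+t_2b^{n_2})\rho_j\|_\Sigma<2\delta$, except for at most $2K$ indices $j$. The claim follows by subadditivity.

3) {\it Two exponents.} Put $t=\theta uh$ and $t'=\theta uh'$. Their moduli belong to $[b^{-K},b^K]$. Call a pair $(n,n')$ of the sum (\ref{sum2}) bad if $tb^n+t'b^{n'}$ is bad.

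For a fixed gap $k=n-n'$, we apply (\ref{one}) to $\theta u(hb^k+h')$, where $hb^k+h'$ is a nonzero integer. There are therefore $\lesssim g(N)$ bad pairs with gap $k$. This settles the gaps $k<8K$. It also shows that the number $R_L$ of bad pairs with a gap in $[2L,4L[$ satisfies $R_L\lesssim Lg(N)$.

We now bound $R_L$ in a second way. For such a pair, $tb^n$ is $L$-resonant by 2). By Lemma \ref{lemRes}, there are $\lesssim(N/L)\,g(L)$ possible values of $n$.

Fix one of them. The corresponding values of $n'$ lie in an interval of length $2L$; let $n_0$ be the smallest. For each of them, $t'b^{n'}-t'b^{n_0}$ is the difference of two bad numbers. So, if $2L'\leq n'-n_0<4L'$, the number $t'b^{n'}$ is $L'$-resonant by 2). By Lemma \ref{lemRes}, the number of values of $n'$ is $\lesssim8K+\sum_{L'\leq L}g(L')\lesssim g(L)$. Altogether,
$$R_L\lesssim\min\Bigl(Lg(N),\ \frac NL\,g(L)^2\Bigr).$$
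The minimum is at most $N$ in the critical case and at most $\sqrt N$ otherwise. Summing over $L$ gives (\ref{sum2}).
\end{proof}

\section{\bf Discrepancy and FCLT}\label{secLim}

\subsection{\bf Discrepancy}

\begin{thm}\label{thmDisc}
Suppose that the ratios are algebraic and satisfy (\ref{H}). For $\nu$-a.e.\ $x$ and every $\eps>0$, we have $D_N(x)=O(N^{-1/2+\eps})$.
\end{thm}
\begin{proof}
By (\ref{cond}) and (\ref{sum2}), since $g(N)\leq\sqrt N$,
$$\E\Bigl|\sum_{n<N}e(hb^{m+n}X)\Bigr|^2\leq CN^{1+\eps},\quad m\geq0,\ 1\leq h\leq N.$$
Put $\Delta(m,N)=ND_N(b^mX)$. The Erd\H os--Tur\'an inequality
\begin{equation}\label{ErTu}
\Delta(m,N)\leq C\Bigl(\frac NH+\sum_{h=1}^H\frac1h\Bigl|\sum_{n<N}e(hb^{m+n}X)\Bigr|\Bigr),
\end{equation}
taken with $H=N$, gives $\E\Delta(m,N)^2\leq CN^{1+2\eps}$.

We finish as in G\'al and Koksma \cite{GK}. The quantity $\Delta$ is subadditive in the interval of summation. For $N\leq2^k$, the interval $[0,N[$ is a disjoint union of dyadic intervals of different lengths. Therefore
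$$\E\max_{N\leq2^k}\Delta(0,N)^2\leq C(k+1)\sum_{i=0}^k2^{k-i}\,2^{i(1+2\eps)}\leq C2^{k(1+3\eps)}.$$
By the Borel--Cantelli lemma, $\Delta(0,N)=O(N^{1/2+2\eps})$ a.s.
\end{proof}

\subsection{\bf Variance and invariance principle}

\

Let $f$ be a real piecewise Lipschitz function on $\T$, with finitely many pieces and $\int_0^1f\,dx=0$. Its Fourier coefficients satisfy $|\hat f(h)|\leq C/|h|$, so $\int_0^1f(x)f(b^kx)\,dx=O(b^{-k})$. Hence
\begin{equation}\label{varLeb}
\int_0^1(S_Nf)^2dx=\sigma^2N+O(1),\quad \sigma^2:=\int_0^1f^2dx+2\sum_{k\geq1}\int_0^1f(x)f(b^kx)\,dx.
\end{equation}
We write $f_n=f(b^nX)$ and $S_N=S_Nf(X)$.

\begin{lem}\label{lemVar}
Outside the critical case, we have, uniformly in $m$ and $\omega$,
\begin{align}
|\E(S_{m+N}-S_m\mid\F_m)|&\leq CN^\eps,\label{mean}\\
|\E((S_{m+N}-S_m)^2\mid\F_m)-\sigma^2N|&\leq CN^{\frac12+\eps}.\label{var}
\end{align}
\end{lem}
\begin{proof}
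Let $f^H$ be the Fej\'er mean of $f$ of order $H=N^A$, with $A$ an integer. It is bounded by $\|f\|_\infty$, and $\sum_h|\widehat{f^H}(h)|\leq C\log(H+1)$. At a distance greater than $H^{-1/2}$ from the discontinuities of $f$, we have $|f-f^H|\leq CH^{-1/2}$. By (\ref{small}),
$$\E(|f-f^H|(b^nX)\mid\F_m)\leq CH^{-s/2},\quad n\geq m.$$
For $A$ large, replacing $f$ by $f^H$ thus changes the two conditional expectations, and the integral $\int_0^1(S_Nf)^2dx$, by $O(1)$.

We expand $f^H$ and use (\ref{cond}). Then (\ref{mean}) follows from (\ref{sum1}). In the square, the terms of frequency 0 add up to $\int_0^1(S_Nf^H)^2dx$, which is $\sigma^2N+O(1)$ by (\ref{varLeb}). The other terms are bounded by (\ref{sum2}).
\end{proof}

\begin{thm}\label{thmASIP}
Suppose that the ratios are algebraic and satisfy (\ref{H}), and that we are not in the critical case. On an extension of $(\Omega,\PP)$ there is a Wiener process $W$ such that, for every $\eps>0$,
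$$S_N=W(\sigma^2N)+O(N^{3/8+\eps})\quad a.s.$$
In particular, under $\nu$, the process $(N^{-1/2}S_{\lfloor Nt\rfloor}f)_{t\in[0,1]}$ converges in distribution to $(\sigma W(t))_{t\in[0,1]}$, and
$$\limsup_N\frac{S_Nf(x)}{\sqrt{2N\log\log N}}=\sigma\quad\text{for $\nu$-a.e. }x.$$
\end{thm}
\begin{proof}
The number $\eps>0$ is arbitrarily small and may change from line to line.

1) {\it Approximation by a martingale.} We use Gordin's method \cite{Go}, truncated on dyadic blocks. For $n\geq1$, let $n_*$ be the largest power of 2 not exceeding $n$, and let $0_*=0$. Put
$$d_m=\sum_{n:\,n_*\leq m}\bigl(\E(f_n|\F_{m+1})-\E(f_n|\F_m)\bigr),\qquad M_N=\sum_{m<N}d_m.$$
Then $(M_N)$ is a martingale. The set $\{n:n_*<N\}$ is an interval $[0,N'[$ with $N\leq N'\leq2N$, and
$$S_N-M_N=\sum_{n<N}(f_n-\E(f_n|\F_N))-\sum_{N\leq n<N'}\E(f_n|\F_N)+\sum_{n<N'}\E(f_n|\F_{n_*}).$$
The second sum is $O(N^\eps)$ by (\ref{mean}). So is the third, by (\ref{mean}) on each block $[2^i,2^{i+1}[$.

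The term of index $n$ in the first sum is $O(b^{n-N})$, unless $b^nX$ is within $Cb^{n-N}$ of a discontinuity of $f$. By (\ref{small}), its $L^p$ norm is $O(b^{s(n-N)/p})$. Hence, for every finite $p\geq1$,
\begin{equation}\label{approx}
\|S_N-M_N\|_p\leq CN^\eps,\qquad\|d_N\|_p\leq CN^\eps.
\end{equation}
Taking $p$ large, we get $S_N-M_N=O(N^\eps)$ a.s.

2) {\it Quadratic variation.} Let $V_k=\sum_{k^2\leq m<(k+1)^2}d_m^2$. We have
$$\E(V_k|\F_{k^2})=\E\bigl((M_{(k+1)^2}-M_{k^2})^2\mid\F_{k^2}\bigr).$$
By (\ref{var}), (\ref{approx}) and the conditional Cauchy--Schwarz inequality,
$$\E(V_k|\F_{k^2})-\sigma^2(2k+1)=O(k^{1/2+\eps})$$
in every $L^p$, hence a.s. The r.v.s $V_k-\E(V_k|\F_{k^2})$ are martingale differences with $L^2$ norms $O(k^{1+\eps})$, so their partial sums are $O(k^{3/2+\eps})$ a.s. Using monotonicity between consecutive squares, we obtain
\begin{equation}\label{quad}
\sum_{m<N}d_m^2=\sigma^2N+O(N^{3/4+\eps})\quad a.s.
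\end{equation}

3) {\it Embedding.} We apply Skorokhod's representation of martingales \cite[Th.\ A.1]{HH}. After extending the space, we can write $M_N=W(T_0+\dots+T_{N-1})$, where the $T_m$ are nonnegative, the $T_m-d_m^2$ are martingale differences, and $\E T_m^2\leq C\E d_m^4$.

By (\ref{approx}), $\sum_{m<N}(T_m-d_m^2)=O(N^{1/2+\eps})$ a.s. So (\ref{quad}) also holds for $\sum_{m<N}T_m$. Almost surely, the increments of $W$ on the subintervals of $[0,CN]$ of length $O(N^{3/4+\eps})$ are $O(N^{3/8+\eps})$. This proves the first assertion. The other two follow from the scaling property and the LIL for $W$.
\end{proof}

\begin{rem}
For $f(x)=\cos2\pi x$ we have $\sigma^2=\frac12$. By Koksma's inequality, the exponent $1/2$ of Theorem \ref{thmDisc} therefore cannot be improved for any measure covered by Theorem \ref{thmASIP}.
\end{rem}

\subsection{\bf Examples}

\

{\it 1) Bernoulli convolutions.} Let $\nu$ be the law of $\sum_j\pm\lambda^j$, where $\lambda\in\,]0,1[$ is algebraic and is not a rational power of $b$. Take $f=1_{[k/b,(k+1)/b[}-1/b$. Then the number of digits equal to $k$ among the first $N$ digits of $x$ in base $b$ satisfies the FCLT and the LIL, with $\sigma^2=(b-1)/b^2$. For $\lambda=(\sqrt5-1)/2$ this holds in every base, although $\nu$ is singular and $\hat\nu$ does not tend to 0.

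{\it 2) Unequal ratios.} For the maps $x/2$ and $(x+2)/3$, Theorem \ref{thmDisc} applies in every base. Theorem \ref{thmASIP} applies with any weights for $b=2$, 3 or 10. For $b=6$, it applies unless the two weights are equal.

{\it 3) A bias in the critical case.} Take $b=6$ and the six maps $rx+a$. Here $r=\frac12,\frac13$ with equal probabilities and, independently, $a=-1,0,1$ with probabilities $\frac18,\frac34,\frac18$. Then $(Z_j)$ is the simple r.w.\ on $\Z$, and
$$\hat\nu(\xi)=\E\prod_{j\geq0}\bigl(\tfrac34+\tfrac14\cos2\pi\xi\rho_j\bigr)>0.$$
If $Z_{2n}=0$, then $\rho_{2n}=6^{-n}$ and $6^n\rho_j$ is an integer for $j\leq2n$. Hence
$$\hat\nu(6^n)\geq\hat\nu(1)\,\PP(Z_{2n}=0)\geq cn^{-1/2}.$$
For $f(x)=\cos2\pi x$ this gives $\int S_Nf\,d\nu\geq c\sqrt N$. So (\ref{mean}) can fail in the critical case, and the factor $g(N)$ in (\ref{sum1}) is needed.

\section{\bf Arbitrary ratios}\label{secGen}

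We no longer suppose that the $r_i$ are algebraic. We make effective the martingale and $L^2$ arguments of \cite{HS} and \cite{Hoch}. As in \cite{LS}, the distribution of the scales is described by a renewal measure.

\begin{lem}\label{lemGen}
Let $q\leq N^{1/8}$ be the denominator of a convergent of $\beta$. For $r_*\leq|\xi|\leq N$, we have $\sum_{n<N}|\hat\nu(\xi b^n)|\leq CNq^{-s/4}$.
\end{lem}
\begin{proof}
We may assume that $q$ is large, and we may discard the terms $n<\sqrt N$.

1) {\it Shifting the renewal measure.} Put $U(E)=\sum_j\PP(-\log_b|\rho_j|\in E)$. The steps of $-\log_b|\rho_j|$ are bounded below, so $U([0,3N])\leq CN$. We claim that, for a Borel set $E\subset[\frac12\sqrt N,2N]$,
\begin{equation}\label{shift}
U(E)\leq2U(E+k\beta)+C/N,\quad0\leq k<q.
\end{equation}
For $v\in\Z_{\geq0}^\A$ with sum $|v|$, let $\pi(v)$ be the probability that each letter $i$ occurs $v_i$ times among the first $|v|$ letters. Then $U(E)$ is the sum of the $\pi(v)$ such that $-\sum_iv_i\log_b|r_i|\in E$. These $v$ satisfy $|v|\geq c\sqrt N$, hence $q\leq C|v|^{1/4}$.

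By Hoeffding's inequality, the $v$ with $|v_1-p_1|v||>|v|^{3/5}$ contribute $O(1/N)$. For the others, adding $k$ to $v_1$ multiplies $\pi(v)$ by
$$\prod_{l=1}^k\frac{p_1(|v|+l)}{v_1+l}=\bigl(1+O(|v|^{-2/5})\bigr)^k\geq\frac12.$$
This proves (\ref{shift}).

2) {\it Distribution of the scales.} For $\sqrt N\leq n<N$, let $Y_n$ be the first term of the sequence $(|\xi b^n\rho_j|)_{j\geq0}$ which is at most $q$. We have $r_*q<Y_n\leq q$. By optional stopping, $|\hat\nu(\xi b^n)|\leq\E|\hat\nu(Y_n)|$.

Let $l$ be an integer in $[\frac12r_*q,q]$. If $Y_n\in[l,l+1]$, then $-\log_b|\rho_j|\in n+J$ for some $j$, where
$$J=\bigl[\log_b(|\xi|/(l+1)),\ \log_b(|\xi|/l)\bigr].$$
This interval has length $O(1/q)$ and lies within $O(\log N)$ of 0. Let $E$ be the disjoint union of the intervals $n+J$.

The points $k\beta$, $0\leq k<q$, are $1/2q$-separated modulo 1. So each real number belongs to $O(1)$ of the sets $E+k\beta$. Summing (\ref{shift}) over $k$, we get
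$$\sum_n\PP(Y_n\in[l,l+1])\leq U(E)\leq CN/q.$$

3) {\it Conclusion.} Integrating $|\hat\nu|^2$ against a triangular weight and using (\ref{frost}) gives the standard bound $\int_0^{q+1}|\hat\nu|^2\leq Cq^{1-s}$. Since $\hat\nu$ is Lipschitz and bounded, $\sup_{[l,l+1]}|\hat\nu|^2\leq C\int_l^{l+1}|\hat\nu|$. Applying the Cauchy--Schwarz inequality twice, we find
$$\sum_{0\leq l\leq q}\ \sup_{[l,l+1]}|\hat\nu|\leq Cq^{1-s/4}.$$
Together with 2), this proves the lemma.
\end{proof}

\begin{thm}\label{thmGen}
Let $\nu$ be any self-similar measure satisfying (\ref{H}), and let $s$ be as in (\ref{frost}). Let $q_N$ be the largest denominator of a convergent of $\beta$ not exceeding $N^{1/20}$. Then
$$D_N(x)=O(q_N^{-s/5})\quad\text{for $\nu$-a.e. }x.$$
If $\beta$ is not a Liouville number, this is $O(N^{-\kappa})$ for some $\kappa>0$.
\end{thm}
\begin{proof}
Let $N$ be large, $M=\lfloor\sqrt N\rfloor$ and $1\leq h\leq q_N$. Up to an error $O(M)$, the sum $\sum_{n<N}e(hb^nX)$ splits into $\lfloor N/M\rfloor$ blocks
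$$Q_k=\sum_{kM\leq n<(k+1)M}e(hb^nX).$$
Put $Q_k'=\E(Q_k|\F_{(k+1)M})$. Since $X$ varies by $O(b^{-m})$ on the atoms of $\F_m$, we have $Q_k-Q_k'=O(\log N)$. By (\ref{cond}) and Lemma \ref{lemGen}, applied with $M$ in place of $N$,
$$|\E(Q_k'|\F_{kM})|\leq CMq_N^{-s/4}.$$
The r.v.s $Q_k'-\E(Q_k'|\F_{kM})$ are martingale differences bounded by $2M$. By Azuma's inequality, their sum is $O(N^{3/4}\log N)$ outside a set of probability $O(N^{-3})$.

By the Borel--Cantelli lemma, a.s., for $N$ large and all $1\leq h\leq q_N$,
$$\Bigl|\sum_{n<N}e(hb^nX)\Bigr|\leq CNq_N^{-s/4}.$$
The bound on $D_N$ follows from (\ref{ErTu}) with $H=q_N$. If $\beta$ is not a Liouville number, each large denominator is at most a fixed power of the preceding one, so $q_N\geq N^c$ for $N$ large.
\end{proof}

\end{document}
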